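\documentclass{amsart}

\usepackage{geometry}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\What}{\widehat{W}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\mods}{mod}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\bdim}{\mathbf{dim}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
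\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Picture groups inside Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the picture group of a preprojective algebra of Dynkin type embeds into a finite extension of a finitely generated Coxeter group. It is therefore linear over $\Z$ and virtually a subgroup of a right-angled Artin group. The same holds for generalised preprojective algebras of finite type, for contraction algebras, and for every connected algebra of rank different from three whose $g$-vector fan is a finite hyperplane arrangement. The Coxeter group is built from the spherical twists along bricks, viewed in a finite quotient of the braid group. Injectivity is deduced from a Helly property of its root system. In particular, we do not need the pairwise compatibility of last factors, which fails for preprojective algebras of rank at least four.
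\end{abstract}

\maketitle

\section{Introduction}

Groups defined by wall-crossing appear throughout representation theory. The \textit{picture group} $G(A)$ of a $\tau$-tilting finite algebra $A$ has one generator for each brick, and its relations say that the product of the bricks met along a path through the $g$-fan $\Sigma(A)$ depends only on the endpoints. It was introduced for Dynkin quivers by Igusa, Todorov and Weyman \cite{ITW} and in general by Hanson and Igusa \cite{HI}, who identified it with the fundamental group of the \textit{$\tau$-cluster morphism category} of \cite{IT,BM}. Its positive expressions encode maximal green sequences, and it maps to the groups in which scattering diagrams take their values, see \cite{Borve,Treffinger}. \\

Picture groups have mainly been studied in two ways. The first is through homomorphisms to groups of power series or units of Hall algebras \cite{HI,Kaipel,BHK,Borve,Treffinger}. These are shown to separate finitely many elements, enough to give a faithful functor from the $\tau$-cluster morphism category to a group. The second is through the classifying space of this category, which is a cube complex. Given a faithful functor, this complex is locally CAT(0) when last factors are determined by pairwise compatibility \cite{Igusa}. \\

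Kaipel \cite{Kaipel} singled out the algebras whose $g$-fan is a finite hyperplane arrangement. They include the preprojective algebras of Dynkin type \cite{Mizuno}, the generalised preprojective algebras of finite type \cite{GLS,Murakami} and the contraction algebras \cite{DW,August}. He constructed a faithful functor for all of them and deduced non-positive curvature in rank three. In higher rank this route is closed: by Barnard and Hanson \cite{BH}, pairwise compatibility fails for all preprojective algebras of type ADE except $A_1$, $A_2$ and $A_3$. \\

In this paper we construct, for such algebras, a homomorphism which is faithful on the whole picture group and whose target is very well understood. The central case is the following.

\begin{thm} \textnormal{(Theorem \ref{thm:main})}
Let $\Pi$ be a complex preprojective algebra of type ADE and $e \in \Pi$ a non-zero idempotent. There are a finitely generated Coxeter group $\What$, a finite group $F$ acting on $\What$ by diagram automorphisms, and an injective homomorphism
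\[ G(e \Pi e) \longrightarrow \What \rtimes F. \]
\end{thm}

The picture group depends only on the fan and its base chamber. The classification of crystallographic arrangements \cite{CH,CL} therefore leads to a much more general statement.

\begin{thm} \label{thm:intro} \textnormal{(Theorem \ref{thm:arrangements})}
Let $A$ be a finite-dimensional algebra over any field such that $\Sigma(A)$ is a finite hyperplane arrangement. For each block of $A$ with exactly three simple modules, assume that its arrangement is a restriction of a Weyl arrangement. Then:
\begin{enumerate}
    \item $G(A)$ embeds into a finite extension of a finitely generated Coxeter group.
    \item $G(A)$ embeds into $\GL_d(\Z)$ for some $d$.
    \item A subgroup of finite index in $G(A)$ embeds into a right-angled Artin group.
\end{enumerate}
\end{thm}

Property (3) says that $G(A)$ is virtually special in the sense of Haglund and Wise, with no compactness required of the special cube complex. The assumption in rank three is satisfied by all the families mentioned above.

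\begin{cor} \textnormal{(Corollary \ref{cor:families})}
The picture groups of preprojective algebras of Dynkin type, of generalised preprojective algebras of finite type and of contraction algebras are linear over $\Z$ and virtually special.
\end{cor}

We know of no earlier result on the linearity of these groups in arbitrary rank. Two limitations should be stated. The assumption in Theorem \ref{thm:intro} excludes finitely many sporadic arrangements of rank three, for which we do not know whether they are $g$-fans or whether the conclusion holds. Moreover, the method needs the two sides of each polygon in the fan to have equal length, so it says nothing about hereditary algebras. \\

The proof attaches to each brick $B$ the pair $\lambda = (t, \bdim B)$, where $t$ is the image of the spherical twist along $B$ in a finite quotient $F$ of the braid group. Such pairs index the generators $s_\lambda$ of $\What$, and $B$ is sent to $s_\lambda t^{-1}$. When $F$ is the Weyl group, this is the Coxeter analogue of the decomposition of a virtual Artin group found by Bellingeri, Paris and Thiel \cite{BPT}. That choice of $F$ only sees dimension vectors, and larger quotients are needed to recover the bricks. Elements of the braid group were attached to shards in a related way by Defant and Williams \cite{DefW}. To prove injectivity we show that the elements $s_\lambda t^{-1}$ generate a monoid satisfying the $3$-Ore condition, so that Dehornoy's normal form \cite{Dehornoy} is available, and that this normal form can be computed using bricks alone. The last step follows the idea of Crisp's LCM-homomorphisms \cite{Crisp}. \\

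The paper is organised as follows. Section \ref{sec:background} collects what we need on picture groups, Coxeter groups and gcd-monoids. In Section \ref{sec:coxeter} we construct $\What$ and establish the $3$-Ore condition. Section \ref{sec:preproj} proves the embedding theorem for $e\Pi e$, and Section \ref{sec:applications} extends it to other algebras.

\section{Background on picture groups, Coxeter groups and monoids} \label{sec:background}

\subsection{Picture groups}

Let $A$ be a basic $\tau$-tilting finite algebra with $n$ simple modules. We recall some standard facts from \cite{AIR,BST,DIRRT}. The cones of the complete fan $\Sigma(A)$ in $\R^n$ correspond to basic two-term presilting complexes $P^{-1} \to P^0$. The \textit{semistable subcategory} $\Wcal_\sigma$ of such a cone $\sigma$ consists of the modules $Y$ for which $\Hom(P^0,Y) \to \Hom(P^{-1},Y)$ is bijective. These are the $\theta$-semistable modules for any $\theta$ in the relative interior of $\sigma$. The category $\Wcal_\sigma$ is wide and has $n - \dim \sigma$ simple objects. Every \textit{semibrick}, that is, every set of pairwise $\Hom$-orthogonal bricks, is the set of simple objects of some $\Wcal_\sigma$. \\

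The maximal cones, or \textit{chambers}, correspond to the elements of the lattice $\tors A$ of torsion classes, and the negative orthant corresponds to $0$. Two chambers share a wall $\rho$ exactly when they form a cover relation. The \textit{label} of this cover relation is the unique simple object $B$ of $\Wcal_\rho$, and the larger torsion class lies on the side where $\theta(\bdim B) > 0$.

\begin{defn} \cite{HI}
The \textit{picture group} $G(A)$ has a generator $X_B$ for each brick $B$, and a relation $X_{B_1} \cdots X_{B_k} = X_{B_1'} \cdots X_{B_l'}$ whenever the two sequences label saturated increasing chains in $\tors A$ with the same endpoints.
\end{defn}

Reading the chains downwards gives the opposite group, which is isomorphic to this one.

\begin{lem} \label{lem:invariance}
Suppose that $\Sigma(A)$ and $\Sigma(A')$ are finite hyperplane arrangements, and that a linear isomorphism carries one to the other and matches the negative orthants. Then $G(A) \cong G(A')$.
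\end{lem}
\begin{proof}
Of two adjacent chambers, the smaller one is on the same side of the separating hyperplane as the negative orthant. Hence $\tors A \cong \tors A'$. If $\Tcal \lessdot \Tcal'$ has label $B$, then the torsion class generated by $B$ is the least torsion class whose join with $\Tcal$ is $\Tcal'$, and it determines $B$, see \cite{BCZ,DIRRT}. So the lattice determines which cover relations have equal labels, and thus it determines the presentation.
\end{proof}

\begin{lem} \label{lem:corner}
Let $e \in A$ be an idempotent, let $\{S_i\}_{i \in I}$ be the simple modules annihilated by $e$, and put $X_I = \{\theta : \theta(\bdim S_i) = 0 \text{ for } i \in I\}$. Then $\Sigma(eAe)$ consists of the cones of $\Sigma(A)$ contained in $X_I$. Two such cones have the same semistable subcategory over $eAe$ if and only if they do over $A$.
\end{lem}
\begin{proof}
The two terms of a minimal two-term presilting complex have no common summand \cite{AIR}. Hence its cone lies in $X_I$ if and only if both terms lie in $\add eA$, which is equivalent to the category of projective $eAe$-modules. This gives the first claim. For $P \in \add eA$ we have $\Hom_A(P,Y) = \Hom_{eAe}(Pe,Ye)$, so $Y$ is semistable for such a cone if and only if $Ye$ is. The second claim follows because every $eAe$-module has the form $Ye$.
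\end{proof}

\subsection{Coxeter groups}

Let $\What$ be a Coxeter group with a finite set of generators $\{s_\lambda\}_{\lambda \in \Lambda}$ and with $m(\lambda,\mu) \in \{2,3,\infty\}$ for $\lambda \neq \mu$. It acts faithfully on the lattice $\Z^\Lambda$ spanned by the simple roots $\eps_\lambda$. It preserves the form with $(\eps_\lambda,\eps_\lambda) = 2$ and with $(\eps_\lambda,\eps_\mu) = 0,-1,-2$ for $m(\lambda,\mu) = 2,3,\infty$ respectively. Let $\Inv(w)$ be the set of positive roots $r$ with $w^{-1}r<0$. In the \textit{weak order}, $u \leq w$ means $\Inv(u) \subseteq \Inv(w)$, or equivalently that a reduced word for $u$ extends on the right to one for $w$. A subset $K \subseteq \Lambda$ is \textit{spherical} if it generates a finite group, whose longest element is then denoted by $w_K$. We use the following facts, see \cite{BB,BrH}.

\begin{enumerate}
    \item[(C1)] The weak order has meets, and every subset with an upper bound has a join. The set $\{s_\lambda\}_{\lambda \in K}$ has an upper bound if and only if $K$ is spherical, and then its join is $w_K$.
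    \item[(C2)] Any two reduced words for the same element are related by braid moves.
    \item[(C3)] Let $r \neq r'$ be positive roots. If $(r,r') \leq -2$, then no inversion set contains both. If $(r,r') \geq 2$, then one of them lies in every inversion set containing the other. If $|(r,r')| \leq 1$, then some element of $\What$ moves both into the root system of a spherical subset.
\end{enumerate}

For $K \subseteq \Lambda$ let $R_K$ be the set of all $w \in \What$ such that $w^{-1}\eps_j$ is a simple root for each $j \in K$. Equivalently, $w \leq s_jw$ for each $j \in K$. The first part of the next lemma goes back to Deodhar \cite{Deodhar}.

\begin{lem} \label{lem:ribbon}
Let $K$ be spherical and $w \in R_K$.
\begin{enumerate}
    \item Suppose that $s_\lambda \leq w$ for all $\lambda \in L$. Then $K \cap L = \emptyset$, the set $K \cup L$ is spherical, and $w_K w_{K \cup L} \leq w$. Moreover $w_K w_{K \cup L} \in R_K$.
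    \item The set $\Inv(w)$ is stable under $s_j$ for $j \in K$.
    \item If $w' \in R_K$ and $w \vee w'$ exists, then $w \vee w' \in R_K$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $w^{-1}\eps_j = \eps_{j'}$ for $j \in K$, and let $K'$ be the set of these $j'$.

(1) No $s_j$ with $j \in K$ lies below $w$. So $K \cap L = \emptyset$, and $w_Kw = ww_{K'}$ has length $\ell(w_K) + \ell(w)$. This element lies above both $w_K$ and $w$. By (C1), $K \cup L$ is spherical and $w_{K \cup L} \leq w_Kw$. Cancelling $w_K$ on the left gives $w_Kw_{K \cup L} \leq w$. The last claim holds because longest elements send simple roots to negatives of simple roots.

(2) If $r \in \Inv(w)$, then $r \neq \pm\eps_j$. Hence $s_jr > 0$ and $w^{-1}s_jr = s_{j'}w^{-1}r < 0$.

(3) Let $z = w \vee w'$ and $j \in K$. Left multiplication by $s_j$ is an order isomorphism from the elements not above $s_j$ to those above $s_j$. Since $s_jw$ covers $w$, we have $s_jw = w \vee s_j$, and likewise for $w'$. If $s_j \leq z$, then $z$ is above $s_jw$ and $s_jw'$, so the shorter element $s_jz$ is above $w$ and $w'$, which is impossible. Thus $s_j \not\leq z$. It follows that $s_jz \geq s_jw \geq w$ and similarly $s_jz \geq w'$, so $s_jz \geq z$.
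\end{proof}

\subsection{Gcd-monoids}

A \textit{gcd-monoid} is a cancellative monoid without non-trivial units in which any two elements have a left and a right greatest common divisor. Two elements with a common right (resp. left) multiple then have a least one. The monoid is \textit{noetherian} if proper left and right divisibility are well-founded. It satisfies the \textit{$3$-Ore condition} if any three elements which pairwise have common right multiples have a common right multiple, and likewise on the left. We write $\Ucal(M)$ for the enveloping group of a monoid $M$. \\

A sequence $(a_1, \dots, a_k)$ in $M$ \textit{represents} the element $a_1a_2^{-1}a_3 a_4^{-1}\cdots$ of $\Ucal(M)$. Call it \textit{irreducible} if there is no $x \neq 1$ in $M$ with one of the following properties:
\begin{enumerate}
    \item[(i)] $x$ right-divides $a_1$ and $a_2$;
    \item[(ii)] for some even $i$, $x$ left-divides $a_{i+1}$ and has a common right multiple with $a_i$;
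    \item[(iii)] for some odd $i \geq 3$, $x$ right-divides $a_{i+1}$ and has a common left multiple with $a_i$.
\end{enumerate}

\begin{thm} \cite[Thm. A]{Dehornoy} \label{thm:dehornoy}
Let $M$ be a noetherian gcd-monoid satisfying the $3$-Ore condition. Every element of $\Ucal(M)$ is represented by a unique irreducible sequence which is empty or has last entry different from $1$.
\end{thm}

\begin{defn} \label{defn:closed}
A submonoid $N$ of such a monoid $M$ is \textit{closed} if it satisfies the following conditions, as well as those obtained by exchanging left and right.
\begin{enumerate}
    \item[(a)] If $a \in N$, $b \in M$ and $ab \in N$, then $b \in N$.
    \item[(b)] The least common right multiple in $M$ of two elements of $N$ lies in $N$ whenever it exists.
    \item[(c)] For each atom $x$ of $M$ which left-divides some element of $N$, there is $\nu \neq 1$ in $N$ with two properties. It left-divides every element of $N$ which $x$ left-divides, and it has a common right multiple with every element of $N$ which has one with $x$.
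\end{enumerate}
\end{defn}

\begin{prop} \label{prop:closed}
If $N \subseteq M$ is closed, then $\Ucal(N) \to \Ucal(M)$ is injective.
\end{prop}
\begin{proof}
Take a sequence $(a_1,\dots,a_k)$ in $N$ representing an element of the kernel, and suppose that it is not irreducible in $M$. The element $x$ in (i), (ii) or (iii) may be replaced by an atom dividing it, and then, by (c), by a non-trivial element of $N$. So assume $x \in N$.

In case (i), cancel $x$ from $a_1$ and $a_2$. In case (ii), write $a_{i+1} = xb$, let $a_ix' = xa'$ be the least common right multiple of $a_i$ and $x$, and replace $(a_{i-1},a_i,a_{i+1})$ by $(a_{i-1}x',a',b)$. Case (iii) is symmetric. By (a) and (b), all elements involved lie in $N$, so the new sequence represents the same element of $\Ucal(N)$.

Each step replaces some entry by a proper divisor and leaves all later entries unchanged. As $M$ is noetherian, the process ends in an irreducible sequence. It represents $1 \in \Ucal(M)$, so all its entries are $1$ by Theorem \ref{thm:dehornoy}.
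\end{proof}

\section{The Coxeter group of a braid group quotient} \label{sec:coxeter}

Fix a Dynkin diagram of type ADE with vertex set $Q_0$. Let $\Phi = \Phi^+ \sqcup \Phi^-$ be its root system, with simple roots $\alpha_i$ and $(\alpha_i,\alpha_i)=2$. Let $W$ be its Weyl group, with generators $s_i$, and $\Br$ its braid group. In this section $F$ is any finite quotient of $\Br$ through which $\Br \to W$ factors, and $t_i \in F$ are the images of the standard generators.

\subsection{The construction}

The group $F$ acts on $F \times \Phi$, by conjugation on the first factor and through $W$ on the second. Let $\Lambda$ be the union of the orbits of the pairs $\lambda_i = (t_i,\alpha_i)$, and write $\lambda = (t_\lambda,\alpha_\lambda)$ for $\lambda \in \Lambda$. The image of $t_\lambda$ in $W$ is the reflection in $\alpha_\lambda$. Hence $-\lambda \coloneqq (t_\lambda,-\alpha_\lambda) = t_\lambda^{\pm 1}\lambda$ also lies in $\Lambda$. Put $\Lambda^\pm = \{\lambda : \alpha_\lambda \in \Phi^\pm\}$.

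\begin{defn} \label{defn:What}
Let $\What$ be the Coxeter group with generators $\{s_\lambda\}_{\lambda \in \Lambda}$ in which, for $\lambda \neq \mu$,
\[ m(\lambda,\mu) = \begin{cases} 2 & \text{if } t_\lambda t_\mu = t_\mu t_\lambda \text{ and } (\alpha_\lambda,\alpha_\mu) = 0, \\ 3 & \text{if } t_\lambda t_\mu t_\lambda = t_\mu t_\lambda t_\mu \text{ and } (\alpha_\lambda,\alpha_\mu) = -1, \\ \infty & \text{otherwise.} \end{cases} \]
The action of $F$ on $\Lambda$ preserves $m$, and we set $\Gamma = \What \rtimes F$. For $\lambda \in \Lambda^+$ define
\[ x_\lambda = s_\lambda t_\lambda^{-1} \quad \text{and} \quad x_{-\lambda} = x_\lambda^{-1} = s_{-\lambda}t_\lambda. \]
Let $M$ be the submonoid and $H$ the subgroup of $\Gamma$ generated by $\{x_\lambda\}_{\lambda \in \Lambda^+}$.
\end{defn}

The group $\Gamma$ acts on $\Z^\Lambda$, with $F$ permuting the simple roots. We write $\omega(wf) = w$ for $w \in \What$ and $f \in F$; note that $\omega$ is not a homomorphism. There is a homomorphism $q: \Gamma \to W$ which extends $F \to W$ and sends $s_\lambda$ to the reflection in $\alpha_\lambda$. It is trivial on $H$. \\

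Directly from the definition of $m$ we obtain
\begin{equation} \label{eq:transport}
t_\lambda \mu = \mu \ \text{ if } m(\lambda,\mu) = 2, \qquad t_\lambda t_\mu \lambda = \mu \ \text{ if } m(\lambda,\mu) = 3.
\end{equation}

\begin{lem} \label{lem:polygon}
For $\lambda,\mu \in \Lambda^+$ the following \emph{polygon relations} hold in $M$:
\[ x_\lambda x_\mu = x_\mu x_\lambda \ \text{ if } m(\lambda,\mu) = 2, \qquad x_\lambda x_{t_\lambda\mu} x_\mu = x_\mu x_{t_\mu\lambda} x_\lambda \ \text{ if } m(\lambda,\mu) = 3. \]
In both cases $\omega$ sends this element to $s_\lambda \vee s_\mu$.
\end{lem}
\begin{proof}
If $m = 2$, then $x_\lambda x_\mu = s_\lambda s_\mu t_\lambda^{-1}t_\mu^{-1}$ by \eqref{eq:transport}. If $m = 3$, then $t_\lambda\mu = (t_\lambda t_\mu t_\lambda^{-1}, \alpha_\lambda + \alpha_\mu)$ lies in $\Lambda^+$, and
\begin{equation} \label{eq:twosteps}
x_\lambda x_{t_\lambda\mu} = s_\lambda s_\mu t_\mu^{-1}t_\lambda^{-1}, \qquad x_\lambda x_{t_\lambda\mu}x_\mu = s_\lambda s_\mu s_\lambda t_\mu^{-1}t_\lambda^{-1}t_\mu^{-1},
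\end{equation}
where the second equality uses \eqref{eq:transport}. In both cases the result is symmetric in $\lambda$ and $\mu$.
\end{proof}

\begin{prop} \label{prop:H}
The map $\omega: H \to \What$ is bijective, and the polygon relations form a presentation of $H$. In particular $H \cap F = 1$ and $H = \Ucal(M)$.
\end{prop}
\begin{proof}
Let $\Gcal$ be the graph on $\Gamma$ with an edge between $\gamma$ and $\gamma x_\lambda$ for each $\lambda \in \Lambda$. Since $\omega(wfx_\lambda) = ws_{f\lambda}$, the map $\omega$ is a covering from $\Gcal$ to the Cayley graph of $\What$. The latter becomes simply connected when its squares and hexagons, the cosets of finite standard dihedral subgroups, are filled in.

Lift the walk which goes around one of these polygons indefinitely in both directions. At each vertex of the lift, the two edges of the walk are given by some $x_\lambda$ and $x_\mu$ with $m(\lambda,\mu) < \infty$. Crossing the first edge replaces the pair of roots $(\alpha_\lambda,\alpha_\mu)$ by its reflection in $\alpha_\lambda$. So this pair runs through all bases of a root subsystem of rank two, and at some vertex both roots are positive. By Lemma \ref{lem:polygon} and uniqueness of lifts, the walk goes around the closed loop which reads the polygon relation from that vertex.

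Thus every polygon lifts to closed loops, and filling these in gives a covering of a simply connected complex. Its component containing $1$, whose vertex set is $H$, therefore maps isomorphically and is simply connected. This proves both assertions.
\end{proof}

The next lemma assigns a root of $W$ to every root of $\What$. This assignment is not linear.

\begin{lem} \label{lem:pi}
There is a well-defined map $\pi$ from the roots of $\What$ to $\Phi$ with $\pi(\gamma\eps_\lambda) = q(\gamma)\alpha_\lambda$ for $\gamma \in \Gamma$. It satisfies $\pi(-r) = -\pi(r)$, and $(\pi(r),\pi(r')) = (r,r')$ whenever $|(r,r')| \leq 1$.
\end{lem}
\begin{proof}
If $K$ is spherical, the linear map $\eps_\lambda \mapsto \alpha_\lambda$ on the span of $\{\eps_\lambda\}_{\lambda \in K}$ preserves the forms. It is therefore equivariant for the subgroup generated by $K$.

For $\pi$ to be well-defined, it suffices that $w\eps_\lambda = \eps_\mu$ with $w \in \What$ implies $q(w)\alpha_\lambda = \alpha_\mu$. We use induction on $\ell(w)$. If $s_\kappa \leq w$, then Lemma \ref{lem:ribbon}(1) gives $u = s_\mu w_{\{\mu,\kappa\}} \leq w$ with $u^{-1}\eps_\mu = \eps_{\mu'}$ for some $\mu' \in \{\mu,\kappa\}$. The first paragraph shows $q(u)\alpha_{\mu'} = \alpha_\mu$, and the induction hypothesis applies to $u^{-1}w$.

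Finally, $-\gamma\eps_\lambda = \gamma s_\lambda\eps_\lambda$ gives $\pi(-r) = -\pi(r)$, and the last claim follows from (C3) and the first paragraph.
\end{proof}

\subsection{The positive monoid}

A \textit{positive word} is a word in $\{x_\lambda\}_{\lambda \in \Lambda^+}$.

\begin{lem} \label{lem:positive}
The map $\omega$ is an isomorphism from $M$, ordered by left divisibility, onto the lower ideal $\{w : \pi(\Inv(w)) \subseteq \Phi^+\}$ of the weak order. The positive words for $a \in M$ all have length $\ell(\omega(a))$ and are related by polygon relations.
\end{lem}
\begin{proof}
By the covering above, words $x_{\mu_1} \cdots x_{\mu_k}$ with $\mu_i \in \Lambda$ correspond bijectively to words in the generators of $\What$. The $i$-th letter crosses the wall of the root $r_i = x_{\mu_1} \cdots x_{\mu_{i-1}}\eps_{\mu_i}$, and $\pi(r_i) = \alpha_{\mu_i}$ because $q$ is trivial on $H$.

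A non-reduced word has $r_i = -r_j$ for some $i,j$. So a positive word for $a$ gives a reduced word for $\omega(a)$, with inversion set $\{r_1,\dots,r_k\}$. Conversely, if $\pi(\Inv(w)) \subseteq \Phi^+$, then every reduced word for $w$ comes from a positive word. As $\omega$ is injective on $H$, this proves the first claim and the statement on lengths. A braid move between two such reduced words lifts to a polygon relation, so (C2) finishes the proof.
\end{proof}

Call a subset $\Bcal \subseteq \Lambda^+$ \textit{saturated} if $t_\lambda\mu \in \Bcal$ for all $\lambda,\mu \in \Bcal$ with $m(\lambda,\mu) = 3$. For example, $\Lambda^+$ is saturated. Let $M_\Bcal \subseteq M$ be the submonoid generated by $\{x_\lambda\}_{\lambda \in \Bcal}$.

\begin{lem} \label{lem:saturated}
Let $\Bcal$ be saturated.
\begin{enumerate}
    \item All left and right divisors in $M$ of elements of $M_\Bcal$ lie in $M_\Bcal$.
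    \item If $a,b \in M_\Bcal$ and $z = \omega(a) \vee \omega(b)$ exists in $\What$, then $z \in \omega(M_\Bcal)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If one side of a polygon relation has all its letters in $\Bcal$, then so does the other. Now apply Lemma \ref{lem:positive}.

(2) We use induction on $\ell(z)$ and may assume $a,b \neq 1$. If $a$ and $b$ have a common left divisor $x_\lambda$, then cancelling it reduces the claim to a pair with a shorter join. So the claim holds for all pairs with a common non-trivial left divisor and a join of length at most $\ell(z)$.

Otherwise let $x_\lambda$ and $x_\mu$ left-divide $a$ and $b$ respectively. Then $m(\lambda,\mu) < \infty$ by (C1), and Lemma \ref{lem:polygon} gives $d \in M_\Bcal$ with $\omega(d) = s_\lambda \vee s_\mu \leq z$. By the previous case there are $a',b' \in M_\Bcal$ with $\omega(a') = \omega(a) \vee \omega(d)$ and $\omega(b') = \omega(b) \vee \omega(d)$. They have the common left divisor $d$, and $\omega(a') \vee \omega(b') = z$, so the previous case applies once more.
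\end{proof}

\begin{rmk} \label{rmk:mirror}
Replacing every $t_\lambda$ by $t_\lambda^{-1}$ and $\Phi^+$ by $\Phi^-$ changes none of $m$, $\Gamma$, $H$ and $\pi$, and \eqref{eq:transport} remains true. It turns $M$ into $M^{-1}$. If $\Bcal$ is saturated, then $-\Bcal$ is saturated for the new data, since $t_\lambda^{-1}\mu = t_\mu\lambda$ when $m(\lambda,\mu) = 3$. Hence Lemmas \ref{lem:positive} and \ref{lem:saturated} also hold for $M^{-1}$ and $M_\Bcal^{-1}$, with $\Phi^-$ in place of $\Phi^+$. Left divisibility in $M^{-1}$ corresponds to right divisibility in $M$.
\end{rmk}

Half-spaces in a Coxeter complex which meet pairwise need not have a chamber in common, as a triangle in type $\widetilde{A}_2$ shows. The key point of this section is that they do when $\pi$ makes them all point in a common direction.

\begin{lem} \label{lem:helly}
Let $\Omega$ be a finite set of positive roots of $\What$, any two of which lie in a common inversion set. If $\pi(\Omega)$ lies in an open linear half-space, then $\Omega \subseteq \Inv(z)$ for some $z \in \What$.
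\end{lem}
\begin{proof}
By (C3), all products $(r,r')$ in $\Omega$ are at least $-1$, and from any two distinct roots with product at least $2$ we may discard one. So we may assume $|(r,r')| \leq 1$ for $r \neq r'$. Then $(r,r') = (\pi(r),\pi(r'))$ for all $r,r' \in \Omega$ by Lemma \ref{lem:pi}.

Let $h$ be the linear form with $h(\eps_\lambda) = 1$ for all $\lambda$, and put $h_z = h \circ z^{-1}$. Its values on roots are non-zero integers, and a positive root $r$ lies in $\Inv(z)$ if and only if $h_z(r) < 0$. Start with $z = 1$. As long as some $r \in \Omega$ has $k = h_z(r) > 0$, replace $z$ by $s_rz$, where $s_r$ is the reflection in $r$. This subtracts $k(r,-)$ from $h_z$. At each stage we therefore have
\[ h_z = h - (u,-), \qquad u = \sum_{r \in \Omega} k_r r, \]
with integers $k_r \geq 0$ whose sum increases at every step. A step changes $(u,u) - 2h(u)$ by
\[ 2k(u,r) + 2k^2 - 2kh(r) = 2k(k - h_z(r)) = 0, \]
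so $(u,u) = 2h(u)$ throughout. Since $\pi(\Omega)$ lies in an open half-space, there are constants $c,C>0$ depending only on $\Omega$ such that
\[ c\Big(\sum k_r\Big)^2 \leq \Big\| \sum k_r\pi(r) \Big\|^2 = (u,u) = 2h(u) \leq C \sum k_r. \]
Thus $\sum k_r$ is bounded, and the process stops at an element $z$ as required.
\end{proof}

\begin{thm} \label{thm:3ore}
The monoid $M$ is a noetherian gcd-monoid satisfying the $3$-Ore condition. Its atoms are the $x_\lambda$ with $\lambda \in \Lambda^+$.
\end{thm}
\begin{proof}
As a submonoid of a group, $M$ is cancellative. By Lemma \ref{lem:positive} it has an additive length function, so it is noetherian, has no non-trivial units and has the stated atoms. The same lemma and (C1) give left greatest common divisors.

Suppose that $a_1,a_2,a_3 \in M$ pairwise have common right multiples. The union of the sets $\Inv(\omega(a_i))$ satisfies the assumptions of Lemma \ref{lem:helly}, since $\pi$ maps it into $\Phi^+$. So the $\omega(a_i)$ have a join, which lies in $\omega(M)$ by Lemma \ref{lem:saturated}(2). This gives a common right multiple. The statements for the other side follow from Remark \ref{rmk:mirror}.
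\end{proof}

One further observation will be needed to treat idempotents.

\begin{lem} \label{lem:fix}
If $a \in M$ and $a\eps_\lambda = \eps_\mu$, where $\lambda$ or $\mu$ lies in $\Lambda^+$, then $\lambda = \mu$.
\end{lem}
\begin{proof}
Applying $\pi$ gives $\alpha_\lambda = \alpha_\mu$, so both lie in $\Lambda^+$. We use induction on the length of $a$. Let $x_\kappa$ left-divide $a$. Since $\omega(a) \in R_{\{\mu\}}$, Lemma \ref{lem:ribbon}(1) shows that $m(\kappa,\mu) \in \{2,3\}$ and $s_\mu w_{\{\mu,\kappa\}} \leq \omega(a)$. The corresponding left divisor $b$ of $a$ is $x_\kappa$ if $m = 2$, and $x_\kappa x_{t_\kappa\mu}$ if $m = 3$. In both cases $b\eps_\mu = \eps_\mu$. Indeed, for $m=2$ this is immediate from \eqref{eq:transport}, and for $m=3$ equations \eqref{eq:transport} and \eqref{eq:twosteps} give $b\eps_\mu = s_\kappa s_\mu\eps_\kappa = \eps_\mu$. The induction hypothesis now applies to $b^{-1}a$.
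\end{proof}

\section{The picture group of a preprojective algebra} \label{sec:preproj}

\subsection{Bricks and spherical twists}

Let $\Pi$ be the preprojective algebra over $\C$ of our Dynkin diagram, viewed as a quotient of the preprojective algebra of the extended diagram. In the derived category of the latter, let $\Dcal$ consist of the complexes whose total cohomology is a finite-dimensional $\Pi$-module. This category is $2$-Calabi--Yau, has heart $\mods \Pi$, and its Euler form is the form $(-,-)$ on the root lattice. The simple modules $S_i$ are spherical. A spherical object $Y$ defines an autoequivalence $T_Y$ with triangles
\begin{equation} \label{eq:twist}
\Hom^*(Y,E) \otimes Y \longrightarrow E \longrightarrow T_YE \longrightarrow,
\end{equation}
and one has $T_YY \cong Y[-1]$ and $T_ZT_YT_Z^{-1} \cong T_{T_ZY}$, see \cite{ST}. By Brav and Thomas \cite{BT}, the twists $T_i = T_{S_i}$ define a faithful action of $\Br$, so we regard $\Br$ as a group of autoequivalences. For $v \in W$ with reduced word $s_{i_1} \cdots s_{i_k}$ put $T_v = T_{i_1} \cdots T_{i_k}$. The following description of the fan and its labels is known.

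\begin{thm} \cite{Mizuno,IRRT,BKT,DIRRT} \label{thm:weylfan}
The fan $\Sigma(\Pi)$ is the Weyl arrangement. Its chambers are $C_v = \{\theta : \theta(v\alpha_i) \leq 0 \text{ for all } i\}$ for $v \in W$, and they are ordered by the weak order. Its cones correspond to the cosets $vW_L$ with $L \subseteq Q_0$. If $v$ is the shortest element of the coset of $\sigma$, then the simple objects of $\Wcal_\sigma$ are the bricks $T_vS_l$ with $l \in L$.
\end{thm}

In particular, the cover relation $v \lessdot vs_i$ is labelled by $T_vS_i$. So every brick $B$ is spherical and $T_B \in \Br$. We next show that relations between twists detect $\Hom$-orthogonality. Much stronger statements are due to Keating \cite{Keating}, but the case we need has a short proof.

\begin{lem} \label{lem:detect}
Let $B$ and $B'$ be non-isomorphic bricks. Then $T_B \neq T_{B'}$. Moreover, $B$ and $B'$ are $\Hom$-orthogonal in each of the following cases:
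\begin{enumerate}
    \item $T_BT_{B'} = T_{B'}T_B$;
    \item $T_BT_{B'}T_B = T_{B'}T_BT_{B'}$ and $(\bdim B,\bdim B') = -1$.
\end{enumerate}
\end{lem}
\begin{proof}
A brick $B$ has no self-extensions, so all cohomology modules of objects in $\thick(B)$ lie in $\add B$. We claim that a spherical object $E$ with $T_E \cong T_B$ is a shift of $B$. By \eqref{eq:twist} there is a morphism $E \to T_B^kE \cong E[-k]$ with cone in $\thick(B)$. It vanishes for $k > 0$, so $E \in \thick(B)$. If $E$ had cohomology in two different degrees, a non-zero map from its highest to its lowest cohomology module would give a non-zero self-extension of negative degree. Thus $E$ is a shift of an object of $\add B$, and the claim follows. In particular $T_B \neq T_{B'}$.

In case (1), the claim shows that $T_BB'$ is a shift of $B'$. By \eqref{eq:twist}, $\Hom^*(B,B') \otimes B$ lies in $\thick(B')$. This forces $\Hom^*(B,B') = 0$, and $\Hom^*(B',B) = 0$ by duality.

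In case (2), the claim shows that $T_{B'}T_BB'$ is a shift of $B$. Let $d$ be the dimension of $\Hom^*(B,B')$, which is also that of $\Hom^*(B',B)$. Applying $T_{B'}$ shows that $\Hom^*(B',T_BB')$ has dimension $d$. Applying $\Hom^*(B',-)$ to the triangle defining $T_BB'$ then gives $d^2 \leq 2 + d$, so $d \leq 2$. The Euler characteristic of $\Hom^*(B,B')$ is $-1$. Hence $d = 1$ and this space is concentrated in odd degree. By duality so is $\Hom^*(B',B)$.
\end{proof}

The group $\Br$ is finitely generated and linear \cite{CW,Digne}, hence residually finite, and there are only finitely many bricks. We may therefore \textit{choose the finite quotient $F$} so that, for any two bricks, each of the three relations
\[ T_B = T_{B'}, \qquad T_BT_{B'} = T_{B'}T_B, \qquad T_BT_{B'}T_B = T_{B'}T_BT_{B'} \]
holds in $F$ only if it holds in $\Br$. This choice is fixed from now on. Let $t_B$ and $g_v$ be the images of $T_B$ and $T_v$ in $F$, and put
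\[ \lambda(B) = (t_B,\bdim B), \qquad \Bcal = \{\lambda(B) : B \text{ a brick}\}. \]
If $B = T_vS_i$, then $\lambda(B) = g_v\lambda_i$, so $\Bcal \subseteq \Lambda^+$.

\begin{lem} \label{lem:labels}
The map $B \mapsto \lambda(B)$ is injective, and two distinct bricks are $\Hom$-orthogonal if and only if $m(\lambda(B),\lambda(B')) < \infty$. The set $\Bcal$ is saturated.
\end{lem}
\begin{proof}
Injectivity and the ``if'' part follow from Lemma \ref{lem:detect} and the choice of $F$. Conversely, a semibrick $\{B,B'\}$ has the form $\{T_vS_i,T_vS_j\}$ with $v$ shortest in $vW_{\{i,j\}}$. Then $m(\lambda(B),\lambda(B')) = m(\lambda_i,\lambda_j)$, which is the order of $s_is_j$ in $W$. If it is $3$, then $t_B\lambda(B') = g_vt_i\lambda_j$ is attached to the label of $vs_i \lessdot vs_is_j$, so it lies in $\Bcal$.
\end{proof}

Let $\iota: W \to \What$ be the homomorphism $s_i \mapsto s_{\lambda_i}$ and define $p(v) = \iota(v)g_v^{-1} \in \Gamma$. If $v \lessdot vs_i$ has label $B$, then
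\[ p(v)^{-1}p(vs_i) = g_v s_{\lambda_i}t_i^{-1}g_v^{-1} = x_{\lambda(B)}. \]
For $v \leq v'$ in $W$ it follows that
\begin{equation} \label{eq:telescope}
p(v)^{-1}p(v') \in M_\Bcal \quad \text{and} \quad \omega\big(p(v)^{-1}p(v')\big) = g_v\,\iota(v^{-1}v')\,g_v^{-1}.
\end{equation}

\subsection{The embedding}

Let $e \in \Pi$ be a non-zero idempotent, define $I \subseteq Q_0$ and $X_I$ as in Lemma \ref{lem:corner}, and put $K = \{\lambda_i : i \in I\}$. This is a spherical subset of $\Lambda$. Consider the monoid
\[ N = \{a \in M_\Bcal : a\eps_j = \eps_j \text{ for all } j \in K\}. \]
For $e = 1$ we have $K = \emptyset$ and $N = M_\Bcal$.

\begin{prop} \label{prop:Nclosed}
The submonoid $N \subseteq M$ is closed.
\end{prop}
\begin{proof}
We check (a), (b) and (c) of Definition \ref{defn:closed} for $N \subseteq M$ and $N^{-1} \subseteq M^{-1}$ at the same time, using Remark \ref{rmk:mirror}. By Lemma \ref{lem:fix},
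\begin{equation} \label{eq:N}
N^{\pm 1} = \{a \in M_\Bcal^{\pm 1} : \omega(a) \in R_K\}.
\end{equation}
Condition (a) follows from Lemma \ref{lem:saturated}(1), because $N$ is the intersection of $M_\Bcal$ with a subgroup of $\Gamma$. Condition (b) follows from \eqref{eq:N} and Lemmas \ref{lem:saturated}(2) and \ref{lem:ribbon}(3).

For (c), let $x_\kappa$ with $\kappa \in \Lambda^\pm$ left-divide $a \in N^{\pm 1}$. By Lemma \ref{lem:ribbon}(1), the set $K \cup \{\kappa\}$ is spherical and $u = w_Kw_{K \cup \{\kappa\}}$ satisfies $1 \neq u \leq \omega(a)$. The element $\nu \in H$ with $\omega(\nu) = u$ thus left-divides $a$. It lies in $N^{\pm 1}$ by \eqref{eq:N}, and it does not depend on $a$.

Now suppose that $b \in N^{\pm 1}$ has a common right multiple with $x_\kappa$, and let
\[ \Omega = \Inv(\omega(b)) \cup \{\eps_\kappa\} \cup \{\eps_j : j \in K\}. \]
Any two of these roots lie in a common inversion set. Indeed, $\omega(b)$ and $s_\kappa$ have an upper bound by assumption, $\omega(b)$ and $s_j$ lie below $s_j\omega(b)$, and $K \cup \{\kappa\}$ is spherical. By Lemma \ref{lem:ribbon}(2), the sets $\pi(\Inv(\omega(b)))$ and $\pi(\Inv(\omega(a)))$ are $W_I$-stable subsets of $\Phi^\pm$, so they contain no root of $W_I$. The second one contains $\alpha_\kappa$. Take a linear form with value $\pm 1$ on $\alpha_i$ for $i \notin I$ and with a sufficiently small positive value on $\alpha_i$ for $i \in I$. It is positive on $\pi(\Omega)$.

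By Lemma \ref{lem:helly} and (C1), some element of $\What$ lies above $\omega(b)$ and above $w_{K \cup \{\kappa\}} \geq u$. Lemma \ref{lem:saturated}(2) then provides a common right multiple of $b$ and $\nu$.
\end{proof}

\begin{prop} \label{prop:UN}
There is an isomorphism $G(e\Pi e) \cong \Ucal(N)$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:corner}, the cones of $\Sigma(e\Pi e)$ are the cones $\rho \in \Sigma(\Pi)$ contained in $X_I$. These are the cones for which $\Wcal_\rho$ contains all $S_i$ with $i \in I$. The $S_i$ are then simple in $\Wcal_\rho$, and we write $\Scal(\rho)$ for the set of remaining simple objects. Its size is the codimension of $\rho$ in $X_I$. By the same lemma, the generators of $G(e\Pi e)$ may be indexed as $Y_B$, where $B$ runs through the bricks over $\Pi$ which are $\Hom$-orthogonal to all $S_i$ with $i \in I$. A wall $\rho$ with $\Scal(\rho) = \{B\}$ carries the generator $Y_B$. \\

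\textit{Step 1: A homomorphism to $\Ucal(N)$.} For a chamber $\sigma$ of $\Sigma(e\Pi e)$, let $v_\sigma$ be the shortest element of its coset. Let $\rho \subseteq X_I$ be a cone with coset $vW_L$, where $v$ is shortest. Let $L_0 \subseteq L$ consist of those $l$ for which $T_vS_l$ is one of the $S_i$ with $i \in I$. The coset $vW_{L_0}$ defines a chamber $\rho^-$ of $\Sigma(e\Pi e)$ which contains $\rho$. It is a face of $C_v$, so it is on the negative side of all hyperplanes of $\Sigma(e\Pi e)$ through $\rho$. Hence it is the least chamber containing $\rho$. The greatest one, $\rho^+$, is opposite to it and has coset $vW_{L_0}w_L$. Thus $v_{\rho^-} = v$ and $v_{\rho^+} = vw_{L_0}w_L$.

Put $\Scal = \Scal(\rho)$. By \eqref{eq:telescope}, the element $\delta_\Scal = p(v_{\rho^-})^{-1}p(v_{\rho^+})$ lies in $M_\Bcal$ and satisfies
\begin{equation} \label{eq:delta}
\omega(\delta_\Scal) = w_Kw_{K \cup \lambda(\Scal)}.
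\end{equation}
So it depends only on $\Scal$, and it lies in $N$ by \eqref{eq:N}. Write $\delta_B$ for $\delta_{\{B\}}$. Along a saturated increasing chain of chambers from $\sigma$ to $\sigma'$, the product of the $\delta_B$ telescopes to $p(v_\sigma)^{-1}p(v_{\sigma'})$. Therefore $Y_B \mapsto \delta_B$ defines a homomorphism $G(e\Pi e) \to \Ucal(N)$. \\

\textit{Step 2: The $\delta_B$ generate $N$.} Let $a \in N$, and let $\Scal$ be a set of bricks such that $x_{\lambda(B)}$ left-divides $a$ for each $B \in \Scal$. By Lemma \ref{lem:ribbon}(1), $K \sqcup \lambda(\Scal)$ is spherical. By Lemma \ref{lem:labels}, $\{S_i\}_{i \in I} \sqcup \Scal$ is a semibrick, so $\Scal = \Scal(\rho)$ for some cone $\rho \subseteq X_I$. Lemma \ref{lem:ribbon}(1) and \eqref{eq:delta} now give
\begin{equation} \label{eq:factor}
a = \delta_\Scal\, c \quad \text{with } c \in N.
\end{equation}
Taking $\Scal$ to be a single brick and using induction on the length, we see that $a$ is a product of elements $\delta_B$. \\

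\textit{Step 3: The inverse.} We show by induction on the length of $a \in N$ that all factorisations $a = \delta_{B_1} \cdots \delta_{B_k}$ give the same element $\psi(a) = Y_{B_1} \cdots Y_{B_k}$. Consider two factorisations, beginning with $\delta_B$ and $\delta_{B'}$. If $B = B'$, cancel this factor and use the induction hypothesis.

Otherwise, note from \eqref{eq:delta} that $x_{\lambda(B)}$ left-divides $\delta_B$, and likewise for $B'$. So \eqref{eq:factor} holds with $\Scal = \{B,B'\} = \Scal(\rho)$, where $\rho$ has codimension two in $X_I$. The chambers containing $\rho$ form two saturated chains from $\rho^-$ to $\rho^+$, whose first walls carry $Y_B$ and $Y_{B'}$. They give factorisations of $\delta_\Scal$ beginning with $\delta_B$ and $\delta_{B'}$ which have the same value in $G(e\Pi e)$. Append a fixed factorisation of $c$ to both. By the first case, the results have the same values as the two given factorisations of $a$.

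Hence $\psi: N \to G(e\Pi e)$ is a well-defined homomorphism. Its extension to $\Ucal(N)$ is inverse to the map of Step 1.
\end{proof}

\begin{thm} \label{thm:main}
The assignment $Y_B \mapsto \delta_B$ embeds $G(e\Pi e)$ into $\What \rtimes F$, and the resulting action on $\Z^\Lambda$ is faithful. For $e = 1$ the embedding is $X_B \mapsto s_{\lambda(B)}t_B^{-1}$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:UN} we have $G(e\Pi e) \cong \Ucal(N)$. This group embeds into $\Ucal(M)$ by Theorem \ref{thm:3ore} and Propositions \ref{prop:Nclosed} and \ref{prop:closed}. Finally, $\Ucal(M) = H \subseteq \What \rtimes F$ by Proposition \ref{prop:H}.

If $wf \in H$ acts trivially on $\Z^\Lambda$, then $w$ permutes the simple roots. Hence $w = 1$ and $f \in H \cap F = 1$.
\end{proof}

\section{Applications to algebras whose $g$-fan is a hyperplane arrangement} \label{sec:applications}

A simplicial arrangement is \textit{crystallographic} if normal vectors of its hyperplanes can be chosen so that, for each chamber, all of them are integer combinations of the normals to the walls of that chamber \cite{Cuntz}. By a \textit{restriction} of an arrangement we mean the arrangement induced on one of its flats. We use the following consequence of the classification by Cuntz and Heckenberger, which was observed by Cuntz and Lentner.

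\begin{thm} \cite{CH,CL} \label{thm:classification}
Every irreducible crystallographic arrangement of rank at least four is linearly isomorphic to a restriction of a Weyl arrangement. In rank three there are only finitely many irreducible crystallographic arrangements up to linear isomorphism.
\end{thm}

The Weyl arrangement may be taken to be of type ADE, because the arrangements of types $B_n = C_n$, $F_4$ and $G_2$ are restrictions of those of types $D_{2n}$, $E_8$ and $E_6$ respectively, see \cite{OT}.

\begin{thm} \label{thm:arrangements}
Let $A$ be a finite-dimensional algebra such that $\Sigma(A)$ is a finite hyperplane arrangement. Assume that the arrangement of each block with exactly three simple modules is linearly isomorphic to a restriction of a Weyl arrangement. Then $G(A)$ embeds into a finite extension of a finitely generated Coxeter group and into some $\GL_d(\Z)$. Moreover, a subgroup of finite index in $G(A)$ embeds into a right-angled Artin group.
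\end{thm}
\begin{proof}
The fan, the lattice of torsion classes and the picture group of $A$ are the products of those of its blocks. The first two conclusions pass to finite products. The third follows from the first, since every finitely generated Coxeter group virtually embeds into a right-angled Artin group by Haglund and Wise \cite{HW}. So we may assume that $A$ is connected, with $n$ simple modules.

The arrangement $\Sigma(A)$ is then irreducible. Otherwise the simple modules would split into two non-empty sets such that each brick has all its composition factors in one of them. But by connectedness there is a non-split extension between simple modules from different sets, and it is a brick.

If $n = 1$, then $G(A) \cong \Z$. If $n = 2$, the only relation equates the two sides of the polygon $\tors A$. A non-simple brick cannot be stable for both $\theta$ and $-\theta$, so its generator occurs exactly once in this relation. Thus $G(A)$ is free of finite rank. In both cases $G(A)$ embeds into the Coxeter group $\Z/2 * \Z/2 * \Z/2 \subseteq \GL_3(\Z)$.

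Let $n \geq 3$. The rays of each chamber are generated by a basis of $\Z^n$, see \cite{AIR}. The primitive normal vectors therefore make $\Sigma(A)$ crystallographic, compare \cite{AHIKM}. By Theorem \ref{thm:classification}, or by assumption if $n = 3$, it is the restriction of an arrangement of type ADE to a flat. The negative orthant of $\Sigma(A)$ is a cone of this arrangement, and after applying an element of $W$ we may assume that it is a face of $C_1$. The flat is then $X_I$ for some $I \subseteq Q_0$. Lemmas \ref{lem:corner} and \ref{lem:invariance} give $G(A) \cong G(e\Pi e)$ for the corresponding idempotent $e$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{cor} \label{cor:families}
Let $A$ be a preprojective algebra of Dynkin type, a generalised preprojective algebra of finite type, or the contraction algebra of a minimal model of a complete local isolated cDV singularity. Then $G(A)$ is linear over $\Z$ and virtually embeds into a right-angled Artin group. In particular, each of its subgroups is either virtually abelian or contains a non-abelian free group.
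\end{cor}
\begin{proof}
In the first two cases $\Sigma(A)$ is a Weyl arrangement \cite{Mizuno,Murakami}, and in the third it is a restriction of one \cite{August}. So Theorem \ref{thm:arrangements} applies. The last statement holds because two elements of a right-angled Artin group either commute or generate a free group \cite{Baudisch}.
\end{proof}

We finish with the smallest example in which the choice of $F$ matters.

\begin{exmp}
Let $\Pi$ be of type $A_2$. Its bricks are $S_1$, $S_2$, $E = T_1S_2$ and $E' = T_2S_1$, and
\[ G(\Pi) = \langle X_{S_1},X_{S_2},X_E,X_{E'} \mid X_{S_1}X_EX_{S_2} = X_{S_2}X_{E'}X_{S_1} \rangle \]
is free of rank three. For $F = W$ we have $\Lambda \cong \Phi$ and $\lambda(E) = \lambda(E')$. In this case Proposition \ref{prop:H} gives $H = \langle a,b,c \mid abc = cba \rangle \cong \Z^2 * \Z$. This is the picture group of the flat-partition of \cite{Kaipel}, and it is a proper quotient of $G(\Pi)$.

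Now let $F = \SL_2(\Z/4)$, which maps onto $W \cong \SL_2(\Z/2)$, with $t_1$ and $t_2$ the symplectic transvections along the standard basis vectors. Then $t_E$ and $t_{E'}$ are the transvections along $(1,1)$ and $(1,-1)$, in some order, and these differ modulo $4$. The only pair of bricks whose dimension vectors have product $0$ or $-1$ is $\{S_1,S_2\}$. So the conclusion of Lemma \ref{lem:labels} holds, which is all that the proof of Theorem \ref{thm:main} requires of $F$, and $G(\Pi)$ embeds into $\What \rtimes \SL_2(\Z/4)$.
\end{exmp}

\end{document}
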